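\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Sn}{\mathfrak{S}_n}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Non-reduced structure of symmetrized principal minors]{The Non-Reduced Structure of Symmetrized Principal Minors and Cycle-Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
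A matrix has symmetrized principal minors if each principal minor depends only on its size. Huang and Oeding found the radical of the ideal of relations among these minors, observed an embedded component, and left its structure open. We compute the ideal itself for symmetric, skew-symmetric and general $n\times n$ matrices, for every $n$. For $n\ge5$ it is the intersection of their prime ideal with an explicit monomial ideal in the cycle-sums. The nilradical has square zero, and the unique embedded prime has multiplicity $n-3$, $2\lfloor n/2\rfloor-2$ and $\binom{n-2}{2}+1$ in the three cases.
\end{abstract}
\maketitle

\section{Introduction}

Which vectors occur as the principal minors of an $n\times n$ matrix? This is the Principal Minor Assignment Problem, and its algebraic form asks for the polynomial relations among these minors. For general matrices the relations were found for $n=4$ in \cite{LS}, while no finite list of equations works for all $n$, even up to symmetry \cite{AV2}. For symmetric matrices the hyperdeterminantal relations of \cite{HS} give a set-theoretic answer \cite{O}; see also \cite{AV1}.

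Huang and Oeding \cite{HO} treated the matrices whose $k\times k$ principal minors share a common value $d_k$, for each $k$. Equivalently, the cycle-sums of order $k$ share a common value $c_k$. Following them, we call these \emph{SCS matrices}. They have since reappeared as the matrices with no nontrivial isospectral diagonal shift \cite{CFK}. Huang and Oeding classified SCS matrices over $\CC$ and deduced the radical of the ideal of relations among the $c_k$ \cite[Thms.~1.1--1.3]{HO}. They also found that the ideal produced by elimination is not radical. They computed it by machine for $4\times4$ symmetric and $5\times5$ general matrices \cite[Ex.~4.3, Rem.~4.20]{HO}, and they posed its structure as a problem. We know of no later work on that problem, and we solve it here. It is a question about matrices over rings with nilpotents, where even matrices with all principal minors equal to $1$ behave differently than over a field \cite{GH}.

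Section~\ref{sec:prelim} sets up the universal SCS matrix and uses Schur complements to carry relations from small matrices to large ones. Section~\ref{sec:matrices} proves identities for SCS matrices over arbitrary $\CC$-algebras. Section~\ref{sec:relations} constructs linear forms showing that no relation has been missed.

The diagonal does not enter the cycle-sums of order at least $2$, so $c_1$ is a free variable and we drop it. Put $K=\CC[c_2,\dots,c_n]$. In the skew-symmetric case the odd cycle-sums vanish, and we take $K=\CC[c_2,c_4,\dots]$ instead. Let $\m$ be the ideal generated by the variables of $K$, and give $c_k$ \emph{degree} $1$ and \emph{weight} $k$. Our object is the elimination ideal
\[
\I_n=\big\langle\, C_S(A)-c_{|S|}\ :\ S\subset[n],\ |S|\ge2\,\big\rangle\cap K ,
\]
where $C_S(A)$ is the cycle-sum of a generic matrix $A$. Generic symmetric and skew-symmetric matrices give $\I_n^\circ$ and $\I_n^\wedge$ in the same way. The prime ideals of the main components in \cite{HO} are
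\begin{align*}
\J_n^\circ&=\langle c_3^2-4c_2^3,\ b_4,\dots,b_n\rangle,& b_k&=c_k-(k-1)(k-2)c_2c_{k-2},\\
\J_n^\wedge&=\langle e_k:\ 4\le k\le n,\ k\text{ even}\rangle,& e_k&=c_k-E_{k-1}c_2^{k/2},\\
\J_n&=\langle h_{ij}:\ 1\le i<j\le n-2\rangle .
\end{align*}
Here $E_3=2,E_5=16,\dots$ are Euler numbers, and $h_{ij}$ is the minor on columns $0,i,j$ of
\begin{equation}\label{eq:hankel}
\begin{pmatrix}d_0&d_1&\cdots&d_{n-2}\\ d_1&d_2&\cdots&d_{n-1}\\ d_2&d_3&\cdots&d_n\end{pmatrix},
\end{equation}
with $d_0=1$, $d_1=0$ and columns numbered from $0$. We write
\[
g=-h_{12}=2c_2^3+c_3^2-c_2c_4 .
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge3$.
\begin{enumerate}
\item For symmetric matrices,
\[
\I_n^\circ=\J_n^\circ\cap\m^2=\langle c_3^2-4c_2^3\rangle+\m\J_n^\circ .
\]
\item For skew-symmetric matrices, $\I_3^\wedge=0$ and $\I_4^\wedge=\langle(c_4-2c_2^2)(c_4+6c_2^2)\rangle$. For $n\ge5$,
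\[
\I_n^\wedge=\J_n^\wedge\cap\fa^2=\fa\J_n^\wedge,\qquad\text{where }\ \fa=\langle c_2^2,c_4,c_6,\dots\rangle .
\]
\item For general matrices, $\I_3=0$ and $\I_4=\langle c_3g,\ (c_4+6c_2^2)g\rangle$. For $n\ge5$,
\[
\I_n=\J_n\cap\fq ,
\]
where $\fq$ is spanned by the monomials of degree at least $3$ and weight at least $9$. This ideal is generated by $c_2^2g$ and all the products $c_kh_{ij}$ other than $c_2h_{12}$.
\end{enumerate}
\end{theorem}

Taking radicals recovers the ideals of \cite[Thm.~1.2]{HO}. The proof uses neither the classification of SCS matrices nor computer algebra, and the result agrees with the two machine computations cited above.

Geometrically, $\J_n^\circ$ and $\J_n$ define the tangential and secant varieties of the rational normal curve $d_k=d_1^k$ once $c_1$ is restored, and $\m$ defines the curve itself. In the skew-symmetric case $\m$ defines a point. The nilpotents along these loci are as follows.

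\begin{theorem}\label{thm:geom}
Let $(\I,\J)$ be $(\I_n^\circ,\J_n^\circ)$ with $n\ge4$, or $(\I_n^\wedge,\J_n^\wedge)$ or $(\I_n,\J_n)$ with $n\ge5$. Then $\J^2\subset\I$, and the associated primes of $\I$ are exactly $\J$ and $\m$. The nilradical $\J/\I$ has the following basis over $\CC$:
\begin{enumerate}
\item the $n-3$ elements $b_k$, in the symmetric case;
\item the $2\lfloor n/2\rfloor-2$ elements $e_k$ and $c_2e_k$, in the skew-symmetric case;
\item the $\binom{n-2}2+1$ elements $h_{ij}$ and $c_2g$, in the general case.
\end{enumerate}
\end{theorem}

\begin{remark}
One could instead intersect the variety $Z_n$ of all principal minor vectors with the space of symmetric tensors, as schemes. This is not the scheme studied by elimination in \cite{HO}, and we do not compute its ideal. For $n\ge4$ it is non-reduced along the whole secant threefold. Indeed, a general point of the threefold comes from a nonderogatory matrix (see Section~\ref{sec:primes}), where the characteristic polynomial has surjective differential. The tangent space to $Z_n$ at this point is stable under averaging over $\Sn$, so it contains all $n$ symmetric directions.
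\end{remark}

\section{Cycle-sums, initial forms, and Schur complements}\label{sec:prelim}

\subsection{The universal SCS matrix}
All rings are commutative $\CC$-algebras. A \emph{cycle} of length $k\ge2$ is a product
\[
[i_1i_2\cdots i_k]=a_{i_1i_2}a_{i_2i_3}\cdots a_{i_ki_1}
\]
with distinct indices, which we call its vertices. We likewise identify a path with the product of the entries along it. The cycle-sum $C_S$ is the sum of the $(|S|-1)!$ cycles with vertex set $S$, and $C_{\{i\}}=a_{ii}$. The principal minors are
\[
D_S=\sum(-1)^{|S|-p}\,C_{S_1}\cdots C_{S_p},
\]
summed over the set partitions of $S$ \cite[Prop.~4]{LS}. This substitution is triangular. So over any ring the $D_S$ are symmetrized if and only if the $C_S$ are, and then
\begin{equation}\label{eq:cd}
d_k=(-1)^{k-1}c_k+(\text{terms of degree}\ge2\text{ in }c_1,\dots,c_{k-1}).
\end{equation}
The same holds with $c$ and $d$ exchanged.

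Fix one of the three types of matrices, and write $\I$ for its ideal. Let $R$ be the coordinate ring of the $n\times n$ matrices of that type with zero diagonal. Let $L\subset R$ be the span of the differences $C_S-C_T$ with $|S|=|T|$, and put $\Lambda=R/RL$. The graded ring $\Lambda$ carries the \emph{universal SCS matrix}, and $\I$ is the kernel of $K\to\Lambda$. Thus $\I$ is homogeneous for the weight. It consists of the relations that hold for all SCS matrices of the given type over all rings.

The group $\Sn$ acts $K$-linearly on $\Lambda$. Let $\Av$ denote the average over $\Sn$. If $z,z'$ are cycles of lengths $k,l$ with exactly one common vertex, then permuting the remaining vertices of each cycle gives
\begin{equation}\label{eq:av}
\Av(z)=\frac{c_k}{(k-1)!},\qquad \Av(zz')=\frac{c_kc_l}{(k-1)!\,(l-1)!}.
\end{equation}

As in \cite{LS}, consider the subalgebra $\E\subset R$ generated by the cycles. Let $M$ be the ideal of $\E$ that they generate. Call a linear form $\phi$ on $\E$ \emph{admissible} if it vanishes on $L$, on $zL$ for every cycle $z$, and on $M^2L$. For $F\in K$, write $\phi(F)$ for the value of $\phi$ on $F(C_{[2]},\dots,C_{[n]})$, where the subscript $[k]$ means $\{1,\dots,k\}$.

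\begin{lemma}\label{lem:admissible}
Admissible forms vanish on $\I$. In all three cases $\I\subset\m^2$.
\end{lemma}
\begin{proof}
Eulerian multigraphs decompose into cycles. Hence $\E$ is the ring of invariants for conjugation by diagonal matrices, or by diagonal sign matrices in the symmetric and skew-symmetric cases. The projection $R\to\E$ is $\E$-linear, so $RL\cap\E=\E L$. Admissible forms vanish on $\E L$, which proves the first claim.

Let $c_k$ be a variable of $K$. Define $\phi$ to be $1$ on the cycles of length $k$, and $0$ on constants, other cycles and $M^2$. This is consistent in the skew-symmetric case because $k$ is then even. The form $\phi$ is admissible, and $\phi(F)$ is $(k-1)!$ times the coefficient of $c_k$ in $F$.
\end{proof}

\subsection{The three prime ideals and their initial forms}\label{sec:primes}
For $F\in K$, let $\ini(F)$ be its homogeneous part of lowest degree. For an ideal, $\ini$ denotes the ideal of all initial forms. A weight-homogeneous ideal and its initial ideal have the same dimension in each weight. So for two such ideals,
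\begin{equation}\label{eq:compare}
\I\subset\I'\quad\text{and}\quad\ini(\I')\subset\ini(\I)\qquad\Longrightarrow\qquad\I=\I'.
\end{equation}

Each of the three ideals $\J$ is the ideal of a family of complex SCS matrices, so $\I\subset\J$. We recall the families.

The multiples of the all-ones matrix have $c_k=(k-1)!\lambda^k$, and their ideal is $\J_n^\circ$. Using $c_2,c_3,b_4,\dots,b_n$ as coordinates, we see that
\begin{equation}\label{eq:insym}
\ini(\J_n^\circ)=\langle c_3^2,c_4,\dots,c_n\rangle .
\end{equation}

The skew-symmetric matrix with $\lambda$ everywhere above the diagonal has $c_k=E_{k-1}(-\lambda^2)^{k/2}$ for even $k$ \cite[Thm.~1.1(2)]{HO}. The ideal of this family is $\J_n^\wedge$.

The matrix with $a$ on the diagonal, $b$ above it and $b'$ below it has
\[
d_k=\frac{b(a-b')^k-b'(a-b)^k}{b-b'} .
\]
It is nonderogatory for $b'=0\neq b$, hence for general parameters. These vectors are dense in the secant threefold of the rational normal curve, whose prime ideal is generated by the $3\times3$ minors of \eqref{eq:hankel} \cite[Prop.~4.3]{E}. The parameter $a=c_1$ is free, so the ideal of the family in $K$ is obtained by setting $d_1=0$. Since $d_0=1$, the minors $h_{ij}$ generate it. Thus it is $\J_n$, and $\dim K/\J_n=2$.

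\begin{lemma}\label{lem:inJ}
Let $n\ge4$, and let $\fp$ be the ideal of $2\times2$ minors of
$\left(\begin{smallmatrix}c_2&c_3&\cdots&c_{n-1}\\c_3&c_4&\cdots&c_n\end{smallmatrix}\right)$.
Then $\ini(\J_n)=\fp$ and $\J_n\cap\m^3=\m\J_n$, and the $h_{ij}$ form a basis of $\J_n/\m\J_n$.
\end{lemma}
\begin{proof}
By \eqref{eq:cd}, $\ini(h_{ij})=\pm(c_{i+1}c_{j+2}-c_{j+1}c_{i+2})$. These quadrics generate $\fp$, which is prime of dimension $2$. Since $\ini(\J_n)\supset\fp$ also has dimension $2$, the two are equal. The other claims hold because the quadrics are linearly independent.
\end{proof}

\subsection{Schur complements}
Holtz and Sturmfels \cite{HS} used Schur complements to propagate relations among principal minors. The version with parameters below is a form of the $\mathrm{SL}(2)^{\times n}$ action used in \cite{HS,O,AV1}.

Let $A$ be the universal SCS matrix, let $[n]=U\sqcup W$, and let $X=\operatorname{diag}(x_u)_{u\in U}$. Define a matrix over $\Lambda[[x]]$, indexed by $W$, by
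\[
A^U=A_{W,W}+A_{W,U}X(I-A_{U,U}X)^{-1}A_{U,W}.
\]
Its $(i,j)$ entry is the sum of the walks from $i$ to $j$ with all interior vertices in $U$, with a factor $x_u$ for each visit to $u$. Let $t_i$ be the $i$-th elementary symmetric polynomial in the $x_u$, with $t_0=1$, and put $x^V=\prod_{u\in V}x_u$. Congruences between power series are meant coefficientwise.

\begin{prop}\label{prop:schur}
The matrix $A^U$ is SCS, and it is symmetric if $A$ is. For $1\le j\le|W|$, the cycle-sum $c_j(A^U)$ is the image of a series in $K[[t_1,\dots,t_{|U|}]]$ that is congruent modulo $\m^2$ to
\[
\gamma_j=\sum_{i=0}^{|U|}c_{j+i}t_i=\sum_{V\subset U}c_{j+|V|}x^V .
\]
Here $c_1=0$, and all odd $c_k$ are $0$ in the skew-symmetric case.
\end{prop}
\begin{proof}
For $S\subset W$ with $|S|=j$, expanding in the columns indexed by $U$ gives
\[
\det\begin{pmatrix}A_{S,S}&-A_{S,U}X\\A_{U,S}&I-A_{U,U}X\end{pmatrix}=\sum_i(-1)^id_{j+i}t_i=:f_j .
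\]
Schur's formula gives $D_S(A^U)=f_j/f_0$. Modulo $\m$ we have $f_0\equiv1$ and $f_j\equiv0$ for $j\ge1$. So \eqref{eq:cd} gives $c_j(A^U)\equiv(-1)^{j-1}f_j\equiv\gamma_j$ modulo $\m^2$. Symmetry follows by reversing walks.
\end{proof}

\begin{cor}\label{cor:polar}
Let $r\le n$ and $F\in\I_r$, and take $|U|=n-r$. Then every coefficient of $\ini(F)(\gamma_2,\dots,\gamma_r)$, as a polynomial in $t_1,\dots,t_{n-r}$, lies in $\ini(\I_n)$. The same holds for $\I_r^\circ$ and $\I_n^\circ$.
\end{cor}
\begin{proof}
The relation $F$ holds for $A^U$. The $t_i$ are algebraically independent over $\Lambda$, so each $t$-coefficient of $F(c_2(A^U),\dots,c_r(A^U))$ lies in $\I_n$ (respectively $\I_n^\circ$). If $\ini(F)$ has degree $p$, this series is congruent to $\ini(F)(\gamma_2,\dots,\gamma_r)$ modulo $\m^{p+1}$.
\end{proof}

\section{SCS matrices over a ring}\label{sec:matrices}

\subsection{Identities among short cycles}
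Put
\[
\delta_{ijk}=[ijk]-[ikj],\qquad \epsilon_{ijkl}=\delta_{ijk}+\delta_{ikl}+\delta_{ilj}+\delta_{jlk}.
\]
Both are alternating in their indices, and up to sign $\epsilon$ is the simplicial coboundary of $\delta$. We abbreviate $\delta=\delta_{123}$ and $\epsilon=\epsilon_{1234}$. Write $\bar z$ for the reverse of a cycle $z$, and let $\rho$ be the sum of $z-\bar z$ over $z=[1234],[1243],[1423]$.

\begin{prop}\label{prop:short}
Consider an $n\times n$ SCS matrix over a ring, with any diagonal.
\begin{enumerate}
\item If $n\ge3$, then $\delta^2=c_3^2-4c_2^3$ and
\begin{equation}\label{eq:edge}
\delta\,a_{12}=c_3a_{12}-2c_2a_{13}a_{32}.
\end{equation}
\item If $n\ge4$, then
\begin{gather}
c_3\epsilon=0,\qquad\delta\epsilon=-2g,\qquad\epsilon^2=-8g,\label{eq:eps}\\
c_3\delta-c_2\rho=0,\qquad c_4\delta-c_3\rho=2c_2^2(\delta-\epsilon).\label{eq:rho}
\end{gather}
Moreover $c_3g=(c_4+6c_2^2)g=0$.
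\item If $n\ge5$, then $c_2^2\epsilon$ is a multiple of $c_3$, and
\begin{equation}\label{eq:five}
c_2^2g=0,\qquad 3c_3^3-4c_2c_3c_4+c_2^2c_5=0 .
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(1) We have $2[ijk]=c_3+\delta_{ijk}$. The claims follow from $[123][132]=c_2^3$ and $[132]a_{12}=c_2a_{13}a_{32}$.

(2) Since $a_{ij}a_{ji}=c_2$, we have
\[
c_2[1234]=[123][134]=[124][234],\qquad [1234][132]=c_2^2[134].
\]
Subtracting from $[123][134]=[124][234]$ its reverse gives $c_3\epsilon=0$. Now let $(z,y)$ be one of the pairs $([1234],\delta_{134})$, $([1243],\delta_{243})$, $([1423],\delta_{142})$. The displayed identities and their reverses, after rotating $1,2,3$, read
\begin{align*}
4c_2z&=(c_3+\delta)(c_3+y),& z(c_3-\delta)&=c_2^2(c_3+y),\\
4c_2\bar z&=(c_3-\delta)(c_3-y),& \bar z(c_3+\delta)&=c_2^2(c_3-y).
\end{align*}
Sum over the three pairs, using $\sum y=\epsilon-\delta$. Subtracting the second row from the first gives \eqref{eq:rho}. Adding the two equations on the left gives $4c_2c_4=6c_3^2+2\delta(\epsilon-\delta)$, which by (1) says $\delta\epsilon=-2g$. The even permutations of $1,2,3,4$ permute the four summands of $\epsilon$ transitively, so $\epsilon^2=-8g$. It follows that $c_3g=0$. Multiplying the second equation of \eqref{eq:rho} by $\epsilon$ gives $(c_4+6c_2^2)g=0$.

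(3) By \eqref{eq:rho}, the class of $c_2^2\epsilon_{ijkl}$ modulo $c_3$ does not depend on $l\notin\{i,j,k\}$. As it is alternating, any one index can be replaced by an unused one. The chain $1234\to1235\to1245\to1243$ shows that the class equals its negative. So $c_2^2\epsilon$ is a multiple of $c_3$, and multiplying by $\epsilon$ gives $c_2^2g=0$.

Sum $4c_2[1ijk]=(c_3+\delta_{1ij})(c_3+\delta_{1jk})$ over the six orderings of a set $\{i,j,k\}$. This gives $\sum\delta_{1ij}\delta_{1jk}=4c_2c_4-6c_3^2$. Next sum
\[
8c_2^2[1ijkl]=(c_3+\delta_{1ij})(c_3+\delta_{1jk})(c_3+\delta_{1kl})
\]
over the orderings of $\{2,3,4,5\}$. The terms of odd degree in the $\delta$'s cancel under reversal, and the terms $c_3\delta_{1ij}\delta_{1kl}$ cancel under $i\leftrightarrow j$. What remains is $8c_2^2c_5=24c_3^3+8c_3(4c_2c_4-6c_3^2)$.
\end{proof}

\subsection{Skew-symmetric SCS matrices}
In this subsection $A$ is the universal skew-symmetric SCS matrix. The goal is to show that $c_kc_l\in\ini(\I_n^\wedge)$ whenever $k,l\ge4$. We begin with $k=4$. The proof below includes the known fact that a tournament on five vertices has zero or two diamonds (see for instance \cite{GS}).

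\begin{lemma}\label{lem:c4}
If $n\ge4$, then $e_4(c_4+6c_2^2)\in\I_n^\wedge$, and $c_4c_l\in\ini(\I_n^\wedge)$ for even $l$ with $4\le l\le n$. If $n\ge5$, then $c_2^2e_4\in\I_n^\wedge$.
\end{lemma}
\begin{proof}
Call a skew-symmetric matrix with off-diagonal entries $\pm1$ a \emph{tournament}. A homogeneous element of $R$ that vanishes on all tournaments is zero in $\Lambda$. Indeed, the relations $a_{ij}^2=-c_2$ reduce it to a combination of square-free monomials, each multiplied by a power of $c_2$ fixed by the degree. The square-free monomials are linearly independent functions on tournaments.

Each $4\times4$ principal submatrix of a tournament is SCS, with $c_2=-1$, $c_3=0$, $\delta=\pm2$ and $g=e_4$. By \eqref{eq:eps}, either $\epsilon=e_4=0$, or else $\epsilon=4\delta$ and $e_4=-8$. In the second case $c_4=-6$, so every $4$-cycle equals $-1$. Hence in $\Lambda$ we have
\[
e_4\,(a_{12}a_{23}a_{34}+c_2a_{14})=0 .
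\]
Multiply by the path $4\to5\to\cdots\to l\to1$, which is $a_{41}$ if $l=4$, and apply $\Av$. We get
\[
e_4\big(c_l+(l-1)(l-2)c_2c_{l-2}\big)=0,
\]
which proves the first two claims.

For a tournament on five vertices, the five numbers $(-1)^i\epsilon_{1\cdots\hat\imath\cdots5}$ sum to zero. Each is a sum of four $\delta$'s, and if it is nonzero it equals four times each of them. Any two of the five share a triangle with opposite orientations, so any two nonzero ones have opposite signs. Thus exactly zero or two are nonzero, and the five values of $e_4$ sum to $0$ or $-16$. In $\Lambda$ this gives $5e_4(5e_4+16c_2^2)=0$. Comparing with $e_4(e_4+8c_2^2)=0$ gives $c_2^2e_4=0$.
\end{proof}

Assume from now on that $n\ge5$. For a set $V$ disjoint from $\{i,j,k\}$, let $\rho_{ijk}(V)$ be the signed sum of the cycles on $V\cup\{i,j,k\}$. The sign is $+$ if the cycle visits $i,j,k$ in this cyclic order, and $-$ otherwise. Thus $\rho_{ijk}(\emptyset)=\delta_{ijk}$. A cycle of even length equals its reverse, so
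\begin{equation}\label{eq:parity}
\rho_{ijk}(V)=0\qquad\text{if $|V|$ is odd.}
\end{equation}
Let $N\subset\Lambda$ be the $K$-module generated by all the $\rho_{ijk}(V)$, and let $N_0$ be the $\CC$-span of the $\delta_{ijk}$. The matrices $A^U$ are not skew-symmetric, but they are SCS, so Proposition~\ref{prop:short} applies to them.

\begin{lemma}\label{lem:linear}
For $U$ disjoint from $\{i,j,k\}$, we have $\delta_{ijk}(A^U)\equiv\sum_{V\subset U}\rho_{ijk}(V)x^V$ modulo $\m N$.
\end{lemma}
\begin{proof}
By the description of $A^U$ in terms of walks, the coefficient of $x^V$ is $\rho_{ijk}(V)$. We show that the coefficient of any other monomial $\mu$ lies in $\m N$, by induction on $\deg\mu$, for all $i,j,k,U$ at once.

Say $(i,j,k)=(1,2,3)$, and $x_4$ occurs in $\mu$ with exponent $p\ge2$. Put $B=(b_{ij})=A^{U\setminus4}$ and $\xi=x_4/(1-x_4c_1(B))$. The entries of $A^U$ are $b_{ij}+\xi b_{i4}b_{4j}$, and expanding gives
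\begin{equation}\label{eq:onestep}
\delta(A^U)=\delta(B)+\xi\rho(B)-\xi^2c_2(B)\big(\epsilon(B)-\delta(B)\big).
\end{equation}
So the coefficient of $x_4$ is $\rho(B)$, and that of $x_4^p$ is
\[
c_1(B)^{p-1}\rho(B)-(p-1)c_1(B)^{p-2}c_2(B)\big(\epsilon(B)-\delta(B)\big).
\]
The series $c_1(B)$ and $c_2(B)$ have coefficients in $\m$. The coefficients of $\rho(B)$ and $\epsilon(B)-\delta(B)$ that contribute to $\mu$ lie in $N$ by induction.
\end{proof}

\begin{lemma}\label{lem:mN}
We have $\m N=\sum_{p\ge1}c_2^pN_0$.
\end{lemma}
\begin{proof}
Congruences in this proof are modulo $\m^2N$, and $\rho(V)$ means $\rho_{123}(V)$. Let $V_0\subsetneq V_1\subset\{4,\dots,n\}$, choose $v\in V_1\setminus V_0$, and put $U=V_1\setminus v$. Apply \eqref{eq:rho} to $A^U$, with $v$ in the role of $4$. By \eqref{eq:onestep} and Lemma~\ref{lem:linear}, the series $\delta$ and $\rho$ for this matrix agree modulo $\m N$ with $\sum_{V\subset U}\rho(V)x^V$ and $\sum_{V\subset U}\rho(V\cup v)x^V$. Take the coefficient of $x^{V_0}x^U$ and use Proposition~\ref{prop:schur}. The two equations of \eqref{eq:rho} give
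\begin{equation}\label{eq:nested}
\sum_{V_0\subset V\subset V_1}\pm\,c_{s+|V_0|+|V_1|-|V|}\;\rho(V)\equiv0\qquad(s=2,3),
\end{equation}
where the sign is $-$ exactly when $v\in V$.

We claim that $c_{3+j}\rho(V)\equiv0$ for $0\le j\le n-3$ and all $V$. We use induction on $\big|j-|V|\big|$. The product is zero unless $j$ is odd and $|V|$ is even, so assume both. Choose $V_0\subsetneq V_1$ so that one of the two sets is $V$ and the other has size $j$. In \eqref{eq:nested} with $s=3$, the term indexed by $V$ is $\pm c_{3+j}\rho(V)$. The term indexed by the other extreme set vanishes by \eqref{eq:parity}. The remaining terms are congruent to zero by induction, and the claim follows.

Now \eqref{eq:nested} with $s=2$ and $V_0=\emptyset$ gives $c_2\rho(V_1)\equiv0$ for $V_1\ne\emptyset$. The same holds for every triple in place of $1,2,3$. Hence $\m N\subset c_2N_0+\m^2N$, and by iteration $\m^pN\subset c_2^pN_0+\m^{p+1}N$. This suffices because $N$ is graded.
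\end{proof}

\begin{lemma}\label{lem:triangle}
For every cycle $z$, the element $\Av(c_2^2\delta_{ijk}z)$ lies in the image of $\m^3$.
\end{lemma}
\begin{proof}
If two of $i,j,k$ are not on $z$, exchanging them shows that the average is zero.

Suppose next that the triple contains an edge of $z$, say $i\to j$. We have $\delta_{ijk}a_{ij}=-2c_2a_{ik}a_{kj}$ by \eqref{eq:edge}. So $\delta_{ijk}z$ is $-2c_2$ times either a cycle or a product of two cycles meeting only in $k$. Then \eqref{eq:av} applies.

In general we may assume that $i,j$ lie on $z$, and we use induction on the distance from $i$ to $j$ along $z$. Let $i'$ follow $i$ on $z$. By the previous case we may assume $i'\notin\{j,k\}$. Proposition~\ref{prop:short}(3) gives $c_2^2\epsilon_{ii'jk}=0$. This reduces the triple $ijk$ to the triples $ii'j$, $ii'k$ and $i'jk$. The first two contain an edge of $z$, and the third is covered by induction.
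\end{proof}

\begin{prop}\label{prop:ckcl}
For even $k,l$ with $6\le k\le l\le n$, we have $c_kc_l\in\I_n^\wedge+\m^3$.
\end{prop}
\begin{proof}
For $U\subset\{3,\dots,n\}$, let $P(U)\subset\Lambda$ be the $K$-module generated by the simple paths from $1$ to $2$ with interior vertices in $U$. Let $p_V$ be the sum of those paths whose interior vertex set is exactly $V$. We first note that
\begin{equation}\label{eq:paths}
(A^U)_{12}\equiv\sum_{V\subset U}p_Vx^V\pmod{\m P(U)}.
\end{equation}
Indeed, the coefficient of $x^V$ is $p_V$. By Schur's formula, $f_0\cdot(A^U)_{12}$ is a determinant in which each $x_u$ occurs linearly in a single column. So this product has only square-free terms, and their coefficients lie in $P(U)$. Since $f_0^{-1}\equiv1$ modulo $\m$, we get \eqref{eq:paths}.

Now take $U=\{4,\dots,k\}$, which has odd size, and put $B=A^U$. By \eqref{eq:edge},
\[
\delta(B)\,b_{12}=c_3(B)\,b_{12}-2c_2(B)\,b_{13}b_{32}.
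\]
Here $b_{13}b_{32}$ is the coefficient of $x_3$ in $(A^{U\cup3})_{12}$, so \eqref{eq:paths} describes it too. Compare the coefficients of $(x^U)^2$. The only factorization of this monomial into two square-free monomials is $x^U\cdot x^U$. By Lemma~\ref{lem:linear} and \eqref{eq:parity}, the left side gives $\rho_{123}(U)p_U=0$ modulo $\m N\cdot P(U)$. By Proposition~\ref{prop:schur}, the right side gives $c_kp_U-2c_{k-1}p_{U\cup3}=c_kp_U$ modulo $\m^2P(U\cup3)$. Thus
\[
c_kp_U\in\m N\cdot P(U)+\m^2P(U\cup3).
\]
The element $c_kp_U$ has degree $2k-2$ in the entries of $A$, and the paths generating $P(U)$ have at most $k-2$ edges. So a term $c_2^p\,\delta_{abc}\cdot(\text{path})$ of this degree has $2p\ge k-3$, that is, $p\ge2$. By Lemma~\ref{lem:mN},
\[
c_kp_U\in c_2^2N_0\cdot P(U)+\m^2P(U\cup3).
\]

Multiply by the path $2\to3\to k+1\to\cdots\to l\to1$, which is $2\to3\to1$ if $l=k$. This turns a path from $1$ to $2$ avoiding $3$ into a cycle. It turns a path through $3$ into a product of two cycles meeting only in $3$. Now apply $\Av$. By \eqref{eq:av} and Lemma~\ref{lem:triangle}, the right side lands in the image of $\m^3$. The left side becomes $\frac{(k-3)!}{(l-1)!}\,c_kc_l$.
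\end{proof}

\section{The ideals of relations among symmetrized cycle-sums}\label{sec:relations}

\subsection{The symmetric case}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:admissible}, $\I_n^\circ\subset\J_n^\circ\cap\m^2$. The $b_k$ have independent linear parts, so this intersection equals $\langle c_3^2-4c_2^3\rangle+\m\J_n^\circ$. By \eqref{eq:compare} and \eqref{eq:insym}, it remains to show that $\ini(\I_n^\circ)$ contains $c_kc_l$ for $k,l\ge3$, and $c_2c_k$ for $k\ge4$.

A symmetric matrix has $\delta=0$. So Proposition~\ref{prop:short} gives $c_3^2-4c_2^3\in\I_3^\circ$ and $g\in\I_4^\circ$. By Corollary~\ref{cor:polar}, the coefficients of $\gamma_3^2$ lie in $\ini(\I_n^\circ)$, and these give all $c_kc_l$ with $k,l\ge3$. For $n\ge4$ the coefficients of $\gamma_2\gamma_4-\gamma_3^2$ lie there too. Modulo the products just found, they are the $c_2c_k$ with $k\ge4$.
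\end{proof}

\subsection{The skew-symmetric case}
Here the products $c_2c_k$ survive, as the following linear forms show.

\begin{prop}\label{prop:theta}
Let $k$ be even with $4\le k\le n$. In the skew-symmetric case there is an admissible form $\phi$ that vanishes on $M^3$, with $\phi(c_2c_k)\neq0$ and $\phi(c_ic_j)=0$ for $i,j\ge4$.
\end{prop}
\begin{proof}
The form will be supported on the monomials of degree $k+2$ that are products of two cycles with $r\le2$ common vertices. The number $r$ is determined by the monomial, since it counts the vertices of valence $4$. If $r\le1$, the two cycles are determined up to reversal. If $r=2$, the graph consists of four internally disjoint paths joining two vertices, and every cycle in it uses two of these paths. So none of these monomials lies in $M^3$.

It suffices to arrange that, for every set $S$ and every cycle $z$ of length $k+2-|S|$,
\begin{equation}\label{eq:target}
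\phi(C_Sz)=\begin{cases}1&\text{if }|S|=2,\\(k-1)!&\text{if }|S|=k,\\0&\text{if }2<|S|<k.\end{cases}
\end{equation}
Let $r$ be the number of vertices of $z$ in $S$. For $r\ge3$ both sides are zero. For $r\le1$, let $\phi(z'z)$ be $1$ if one of the two cycles has length $2$, and $0$ otherwise. This is consistent because $k$ is even, and it gives \eqref{eq:target}.

For $r=2$, put $h=k-2$. Let $\Psi$ be a symmetric form of degree $h$ in four variables, to be chosen. For paths $\pi_1,\dots,\pi_4$ from $i$ to $j$ with $p_1,\dots,p_4$ interior vertices, let $\phi(\pi_1\pi_2\pi_3\pi_4)$ be the coefficient of $\Psi$ with exponents $(p_1,\dots,p_4)$. This is well defined, since reversing all four paths multiplies the product by $(-1)^{k+2}=1$.

The cycle that runs out along $\pi_1$ and back along $\pi_2$ equals $(-1)^{p_2+1}\pi_1\pi_2$. Let $a=|S|-2$, and let the two arcs of $z$ have $q_1,q_2$ interior vertices. Each pair $(p_1,p_2)$ with sum $a$ accounts for $a!$ cycles on $S$. Hence $\phi(C_Sz)$ is $a!$ times the coefficient of $x^ay_1^{q_1}y_2^{q_2}$ in $\Psi(x,-x,y_1,-y_2)$. So \eqref{eq:target} amounts to
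\begin{equation}\label{eq:Psi}
\Psi(x,-x,y_1,-y_2)=(h+1)x^h+\sum_{q_1+q_2=h}y_1^{q_1}y_2^{q_2}.
\end{equation}

Put $s=y_1-y_2$, $X=x^2$ and $Y=y_1y_2$. Up to sign, the elementary symmetric functions of $x,-x,y_1,-y_2$ are $s$, $X+Y$, $sX$ and $XY$. Let $\A$ be the algebra they generate. Then $\CC[s,X,Y]=\A+\A X$, and $s,sX\in\A$, so $\A$ contains the ideal $\langle s\rangle$. Thus $\A$ contains every polynomial in $s,X,Y$ that is symmetric in $X,Y$ at $s=0$.

Since $h$ is even, the right side of \eqref{eq:Psi} is symmetric in $y_1,-y_2$ and even in $x$. So it is a polynomial in $s,X,Y$. At $s=0$ it equals $(h+1)(X^{h/2}+Y^{h/2})$. Hence it lies in $\A$, and $\Psi$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The case $n=3$ is clear. For $n=4$ the stated product is a relation by Lemma~\ref{lem:c4}. Its zero set is filled by the multiples of the two tournaments
\begin{equation}\label{eq:two}
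\left(\begin{smallmatrix}0&1&1&1\\-1&0&1&1\\-1&-1&0&1\\-1&-1&-1&0\end{smallmatrix}\right),\qquad
\left(\begin{smallmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{smallmatrix}\right)
\end{equation}
from \cite{HO}, which have $c_4=2$ and $c_4=-6$. The product is square-free, so it generates $\I_4^\wedge$.

Let $n\ge5$. In the coordinates $c_2,e_4,e_6,\dots$ we have $\fa=\langle c_2^2,e_4,e_6,\dots\rangle$. Therefore
\[
\J_n^\wedge\cap\fa^2=\fa\J_n^\wedge=\langle c_2^2e_k,\ e_ke_l\rangle_{k,l\ge4},\qquad
\ini(\fa\J_n^\wedge)=\langle c_2^2c_k,\ c_kc_l\rangle_{k,l\ge4}.
\]
A weight-homogeneous $F\in\I_n^\wedge$ lies in $\J_n^\wedge$. So $F=\alpha e_{k+2}+\beta c_2e_k+G$ with $G\in\fa\J_n^\wedge$, where terms with indices out of range are omitted. Lemma~\ref{lem:admissible} gives $\alpha=0$, and then Proposition~\ref{prop:theta} gives $\beta=0$. Hence $\I_n^\wedge\subset\fa\J_n^\wedge$.

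By Lemma~\ref{lem:c4} and Proposition~\ref{prop:ckcl}, $\ini(\I_n^\wedge)$ contains $c_2^2c_4$ and all $c_kc_l$ with $k,l\ge4$. For even $k\ge6$, apply Corollary~\ref{cor:polar} to the second relation in \eqref{eq:five}. Take the coefficient of $t_{k-5}$ and set the odd variables to zero. A relation for general matrices also holds for skew-symmetric ones, so we obtain
\[
c_2^2c_k-4c_2c_4c_{k-2}\in\ini(\I_n^\wedge).
\]
Thus $c_2^2c_k\in\ini(\I_n^\wedge)$, and \eqref{eq:compare} finishes the proof.
\end{proof}

\subsection{General square matrices}
We first show that admissible forms can take arbitrary values on the quadratic monomials of $K$.

\begin{prop}\label{prop:extend}
In the general case, let $\phi_0$ be an $\Sn$-invariant linear form on $M^3$ that vanishes on $M^2L$. Let $(\Phi_{kl})_{2\le k,l\le n}$ be any symmetric matrix. Then $\phi_0$ extends to an admissible form $\phi$ with $\phi(c_kc_l)=\Phi_{kl}$.
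\end{prop}
\begin{proof}
Extend $\phi_0$ by zero on the monomials outside $M^3$. For a set $S$ and a cycle $z$ with vertex set $T$, put
\[
\psi(S,z)=\frac{\Phi_{|S|,|T|}}{(|T|-1)!}-\phi_0(C_Sz).
\]
This function is $\Sn$-invariant. Its sum over the cycles on $T$,
\[
\Theta(S,T)=\Phi_{|S|,|T|}-\phi_0(C_SC_T),
\]
is symmetric in $S$ and $T$.

Call a monomial a \emph{necklace} if it is a product of two cycles that visit their $r$ common vertices in the same cyclic order. If $r\le1$, the two cycles are determined by the monomial. If $r\ge2$, each common vertex is joined to the next by two directed paths, and every directed cycle in the graph visits all $r$ common vertices in order. So necklaces do not lie in $M^3$. Also, a product of two cycles that order their common vertices differently is not a necklace.

We will construct a form $\phi_1$, supported on necklaces, with
\begin{equation}\label{eq:phi1}
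\phi_1(C_Sz)=\psi(S,z)\qquad\text{for all $S$ and $z$.}
\end{equation}
Then $\phi=\phi_0+\phi_1$ vanishes on cycles, agrees with $\phi_0$ on $M^3$, and has $\phi(C_Sz)=\Phi_{|S|,|T|}/(|T|-1)!$. So it has the required properties.

Let $r=|S\cap T|$. If $r\le1$, then by invariance $\psi(S,z)$ is the same for all cycles $z$ on $T$. For a cycle $z'$ on $S$, we set $\phi_1(z'z)=\Theta(S,T)/\big((|S|-1)!\,(|T|-1)!\big)$.

Now fix $r\ge2$ and $h=|S\cup T|-r$. By invariance, $\psi(S,z)=\psi(a,q)$, where $a=|S\setminus T|$ and $q=(q_1,\dots,q_r)$ counts the vertices of $z$ between consecutive common vertices. Likewise $\Theta(S,T)=\Theta(a,b)$, where $b=|q|=h-a$. Counting the cycles on $T$ gives
\[
\Theta(a,b)=(r-1)!\,b!\sum_{|q|=b}\psi(a,q).
\]
Consider the polynomial
\[
G(x,y_1,\dots,y_r)=\sum_{a+|q|=h}\frac{\psi(a,q)}{a!}\,x^ay_1^{q_1}\cdots y_r^{q_r}.
\]
It is invariant under rotation of the $y_i$. Moreover
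\[
G(x,y,\dots,y)=\sum_{a+b=h}\frac{\Theta(a,b)}{(r-1)!\,a!\,b!}\,x^ay^b
\]
is symmetric in $x$ and $y$.

Let $\A$ be the algebra generated by all $x+y_i$ and $xy_i$. Since $x$ satisfies a monic quadratic equation over $\A$, we have $\CC[x,y_1,\dots,y_r]=\A+\A x$. Both $y_i-y_j$ and $x(y_i-y_j)$ lie in $\A$, so $\A$ contains the ideal generated by the $y_i-y_j$. Modulo that ideal, $\A$ is the ring of symmetric polynomials in $x,y$. Therefore $G\in\A$.

Write $G$ as a polynomial in the $x+y_i$ and $xy_i$, and replace these by $x_i+y_i$ and $x_iy_i$. Keep the part of degree $h$ and average over rotations. We obtain a form $\Psi(x_1,y_1,\dots,x_r,y_r)$ that is invariant under rotation and under each exchange $x_i\leftrightarrow y_i$, and that satisfies
\[
\Psi(x,y_1,\dots,x,y_r)=G .
\]
Given a necklace whose $i$-th pair of paths has $p_i$ and $q_i$ interior vertices, let $\phi_1$ be the coefficient of $\prod x_i^{p_i}y_i^{q_i}$ in $\Psi$. The symmetries of $\Psi$ make this well defined. For fixed $S$ and $z$, each $p$ with $|p|=a$ accounts for $a!$ cycles on $S$ that form a necklace with $z$. So $\phi_1(C_Sz)$ is $a!$ times the coefficient of $x^ay^q$ in $G$, which is \eqref{eq:phi1}.
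\end{proof}

\begin{cor}\label{cor:lower}
For $n\ge4$ we have $\I_n\subset\J_n\cap\fq$.
\end{cor}
\begin{proof}
Lemma~\ref{lem:admissible} and Proposition~\ref{prop:extend} with $\phi_0=0$ give $\I_n\subset\m^3$. Hence $\I_n\subset\m\J_n$ by Lemma~\ref{lem:inJ}. Since $h_{ij}$ has weight $i+j+3$, the part of $\m\J_n$ of weight at most $8$ is spanned by $c_2g$. So we must show that $c_2g\notin\I_n$.

Let $\phi_0$ be the mean value over all tournaments on the degree $8$ part of $M^3$, and zero in other degrees. On tournaments, $C_S=-1$ for $|S|=2$ and $C_S=0$ for $|S|=3$, while $C_S$ has mean zero for $|S|=4$. The degree $8$ part of $M^2L$ is spanned by products $\mu\,(C_S-C_T)$ with $|S|=|T|\le4$ and $\mu$ a monomial in $M^2$. If $|S|=4$, then $\mu$ is a product of two $2$-cycles, which is constant on tournaments. So $\phi_0$ vanishes on $M^2L$ and extends to an admissible form $\phi$. This form has $\phi(c_2g)=2\neq0$.
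\end{proof}

For the opposite inclusion we describe cubics by symmetric functions in three variables. This is classical Hermite reciprocity; see \cite{RS} for a modern account.

\begin{prop}\label{prop:cubics}
For $n\ge5$, every cubic in $\fp$ of weight at least $9$ lies in $\ini(\I_n)$.
\end{prop}
\begin{proof}
Let $W_j$ be the space of symmetric polynomials in $z_1,z_2,z_3$ of degree at most $j$ in each variable. It is also the space of polynomials of degree at most $j$ in the elementary symmetric functions $\sigma_1,\sigma_2,\sigma_3$. Identify the cubic forms in $K$ with $W_{n-2}$ by sending $c_{i+2}c_{j+2}c_{k+2}$ to the average of $z_1^iz_2^jz_3^k$ over $\mathfrak S_3$. Weight $w$ corresponds to degree $w-6$ in $z$.

The cubics in $\fp$ correspond to the polynomials vanishing on $z_1=z_2=z_3$, that is, on the twisted cubic $\sigma=(3z,3z^2,z^3)$. The homogeneous ideal of this curve is generated by three quadrics. So the cubics in $\fp$ form the space $W_{n-4}q_0+W_{n-4}q_1+W_{n-4}q_2$, where
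\[
q_0=\sigma_1^2-3\sigma_2,\qquad q_1=\sigma_1\sigma_2-9\sigma_3,\qquad q_2=\sigma_2^2-3\sigma_1\sigma_3 .
\]

The substitution $c_j\mapsto\gamma_j$ of Corollary~\ref{cor:polar} becomes multiplication by $t(z_1)t(z_2)t(z_3)$, where $t(z)=\sum_{i=0}^{n-r}t_iz^i$. The $t$-coefficients of this product are the monomial symmetric functions spanning $W_{n-r}$. So if a cubic $F$ lies in $\ini(\I_r)$, then $W_{n-r}F\subset\ini(\I_n)$.

Proposition~\ref{prop:short} supplies three such cubics:
\begin{align*}
c_3(c_3^2-c_2c_4)&=-q_1/6&&\text{in }\ini(\I_4),\\
c_4(c_3^2-c_2c_4)&=-q_2/3&&\text{in }\ini(\I_4),\\
3c_3^3-4c_2c_3c_4+c_2^2c_5&=(\sigma_1q_0-2q_1)/3&&\text{in }\ini(\I_5).
\end{align*}
We also have $\sigma_2q_0=\sigma_1q_1-3q_2$ and $3\sigma_3q_0=\sigma_2q_1-\sigma_1q_2$. Hence $\ini(\I_n)$ contains $W_{n-4}q_1$, $W_{n-4}q_2$, and $W_{n-5}\sigma_iq_0$ for $i=1,2,3$. The only spanning element not accounted for is $q_0$ itself, which has weight $8$.
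\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
We have $\I_3\subset\J_3=0$. By Proposition~\ref{prop:short}, $\I_4$ contains
\[
\langle c_3g,\ (c_4+6c_2^2)g\rangle=\langle g\rangle\cap\langle c_3,\ c_4+6c_2^2\rangle .
\]
The two primes on the right are the ideals of the family in Section~\ref{sec:primes} and of the multiples of the second matrix in \eqref{eq:two}. Both contain $\I_4$, so equality holds.

Let $n\ge5$. By Lemma~\ref{lem:inJ}, $\J_n\cap\fq$ is the part of $\m\J_n$ of weight at least $9$. The only product $c_kh_{ij}$ of smaller weight is $-c_2g$. For $k\ge3$ the element $c_k\cdot c_2g$ is a multiple of $c_kg$. So $\J_n\cap\fq$ has the stated generators.

By the same argument, $\fp\cap\fq$ is generated by $\ini(c_2^2g)$ and the cubics in $\fp$ of weight at least $9$. These lie in $\ini(\I_n)$ by \eqref{eq:five} and Proposition~\ref{prop:cubics}. Therefore
\[
\ini(\J_n\cap\fq)\subset\fp\cap\fq\subset\ini(\I_n).
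\]
Corollary~\ref{cor:lower} and \eqref{eq:compare} now give $\I_n=\J_n\cap\fq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
In the symmetric case $\J/\I=\J/(\J\cap\m^2)$ has basis $b_4,\dots,b_n$. In the skew-symmetric case both ideals are monomial in the coordinates $c_2,e_4,e_6,\dots$, and the monomials in $\J$ but not in $\I$ are the $e_k$ and $c_2e_k$. In the general case $\J/\m\J$ has basis $h_{ij}$, and $\m\J/\I$ has basis $c_2g$. The inclusion $\J^2\subset\I$ is immediate from the generators in Theorem~\ref{thm:main}. Finally, $\I$ is the intersection of the prime $\J$ with an $\m$-primary ideal, and $\I\ne\J$. So its associated primes are $\J$ and $\m$.
\end{proof}

\end{document}
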